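\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\KL}{D_{KL}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Resp}{Resp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sech}{sech}

\title{Multithermalization of the low-temperature Sherrington--Kirkpatrick model in a time independent of its size}
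\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Glauber dynamics of the Sherrington--Kirkpatrick model coupled to slow Langevin fields with different temperatures, taking the thermodynamic limit before the separation of time scales. If the interaction is switched on along Guerra's interpolation and a replicon stability condition holds, the dynamics approaches Guerra's hierarchical measure in relative entropy per spin. Neither the rate nor the required separation of time scales depends on the number of spins. At every temperature in the spin glass phase, the condition can be met by a multibath whose final coupling is arbitrarily weak. The spins then come arbitrarily close to the equilibrium energy in bounded time, their autocorrelation decays through a hierarchy of plateaus, and the fluctuation-dissipation plot approximates the one given by the Parisi measure. The proof rests on dimension-free logarithmic Sobolev inequalities valid near the hierarchical measure, which we derive from the local strong concavity of a multi-scale TAP free energy.
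\end{abstract}

\section*{Introduction}

Attach $K$ real fields $y_i^1,\dots,y_i^K$ to each of $N$ Ising spins $\sigma_i$, and consider the potential
\[
V(\sigma,y)=-\frac b2\sum_{i,l}A_{il}\sigma_i\sigma_l-\sum_{a=1}^K\sum_{i}\Big(\gamma_a\,y_i^a\sigma_i-\frac{(y_i^a)^2}{2x_a}\Big).
\]
Here $A$ is a GOE matrix, so the first term is the Sherrington--Kirkpatrick (SK) interaction at inverse temperature $b$. The spins follow the heat-bath dynamics for $V$ at inverse temperature $1$, each with rate one. The field $y^a$ follows a Langevin dynamics at inverse temperature $x_a<1$ on the time scale $1/\eps_a$:
\begin{equation}\label{eq:SDE}\tag{$*$}
\d y^a=\eps_a\,(-y^a+x_a\gamma_a\,\sigma)\,\d t+\sqrt{2\eps_a}\,\d W^a .
\end{equation}
When $\eps_1\ll\dots\ll\eps_K\ll1$, each family of variables should equilibrate in the free energy of the faster ones. The resulting measure $\rho_*$ is the one in Guerra's replica symmetry breaking interpolation \cite{Gue}.

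Alberici, Macris and Mingione \cite{AMM} made this argument rigorous for two families of continuous variables, by means of logarithmic Sobolev inequalities (LSI's) for a conditional and a marginal measure. For an interacting soft-spin glass their rates are exponentially small in $N$. The physical question concerns the opposite order of limits, in which $N\to\infty$ first. Contucci, Corberi, Kurchan and Mingione \cite{CCKM} argued that a spin glass, although it never equilibrates with an ordinary bath, can \emph{multithermalize} in finite time with a weak multibath. They proposed to reach this state by following Guerra's interpolation slowly.

The purpose of this paper is to prove that this scenario occurs in the SK model at every temperature.

Section 1 states the result for a weak multibath in the spin glass phase. Section 2 gives the general theorem, whose only hypothesis is a replicon condition on a one-dimensional diffusion, and deduces the first result from it. Section 3 contains examples.

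Section 4 contains the proof. As in \cite{AMM}, we split a free energy into one term per time scale and estimate the dissipation of each term. We do not prove global LSI's. Instead we show that a multi-scale TAP free energy is strongly concave in a tube of macroscopic radius around the typical trajectory of the hierarchy. This yields dimension-free LSI's for all laws carried by the tube, and these in turn keep the dynamics inside the tube. Four technical lemmas are proved in the Appendix.

\subsection*{Physical motivations and earlier work}

Sompolinsky \cite{Som} read Parisi's solution as a hierarchy of time scales. Cugliandolo and Kurchan \cite{CK} and Franz, M\'ezard, Parisi and Peliti \cite{FMPP} related the Parisi order parameter to the fluctuation-dissipation ratio. The multibath formulation is developed in \cite{CKM,CCKM}. These works use methods of theoretical physics.

Rigorous results on fast convergence for the SK model concern the replica symmetric phase. For $\beta<1$ we mention the spectral gap in \cite{OA1} and the analyses of simulated annealing in \cite{DHMR,HLY}. Strong external fields are treated in \cite{BER}. For $\beta>1$, the preprint \cite{OA2} bounds the relaxation time from an equilibrium start by $\exp(N^{1-c})$, and worst-case mixing is exponentially slow for large $\beta$ \cite{Sel2}. Near ground states can be found by purpose-built algorithms \cite{Mon,JSS}, under a full replica symmetry breaking hypothesis that Lopatto has now proved \cite{Lop}. For pure spherical models, low-temperature Langevin dynamics reaches the threshold energy \cite{Sel1}. We know of no earlier proof that a thermal dynamics reaches the low-temperature SK equilibrium energy in bounded time, or that it displays Parisi's fluctuation-dissipation plot.

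Several ideas below are borrowed. Our TAP functional is a multi-scale version of that of Chen, Panchenko and Subag \cite{CPS}. The typical trajectory is built as in Montanari's incremental message passing \cite{Mon}, with Bolthausen's conditioning \cite{Bol}. Applying the Sudakov--Fernique inequality after such a conditioning is due to Celentano \cite{Cel}, who treated the replica symmetric case. Free probability is applied to the TAP Hessian in \cite{JSS}. The passage to LSI's uses the F\"ollmer drift \cite{Leh} and localization schemes \cite{CE}. Localization drifts are compared with TAP solutions in \cite{EMS,OA1}, and weak functional inequalities are combined with annealing in \cite{HMRW}. The covariance bound in strong fields follows \cite{BER}.

\section{Definitions and main result for a weak multibath}

All quantities are normalized per spin. For $u,u'\in\R^N$ we set $\av u=N^{-1}\sum_iu_i$, $\la u,u'\ra=\av(uu')$ and $\|u\|^2=\la u,u\ra$. Gradients $\nabla$ and Hessians $\nabla^2$ refer to this scalar product, $\partial$ denotes ordinary derivatives, and $\tr=N^{-1}\mathrm{Tr}$. The matrix $A$ is symmetric, with independent centered Gaussian entries of variance $(1+\mathbf 1_{i=l})/N$. Let
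\[
H(\sigma)=\tfrac12\la\sigma,A\sigma\ra,\qquad
\mu_{b,z}(\sigma)=2^{-N}e^{N(bH(\sigma)+\la z,\sigma\ra-F(z))},
\]
where $F(z)$ normalizes the measure on $\{\pm1\}^N$.

Fix $0<x_1<\dots<x_K<x_{K+1}=1$ and $\gamma_a>0$, and put $z_a=\sum_{j\le a}\gamma_jy^j$. Starting from $F_K=F$, define
\[
e^{Nx_aF_{a-1}(z)}=\E\,e^{Nx_aF_a(z+\gamma_ay)},\qquad y\text{ standard Gaussian in }\R^N .
\]
Under the \emph{hierarchical measure} $\rho_*$, the field $y^a$ given $y^1,\dots,y^{a-1}$ has density $e^{Nx_a(F_a(z_a)-F_{a-1}(z_{a-1}))}$ with respect to the standard Gaussian measure, and $\sigma$ given all the fields has law $\mu_{b,z_K}$.

In the dynamics, the fields solve \eqref{eq:SDE} and each spin is resampled at rate one from its conditional law under $\mu_{b,z_K}$. We set $\eps_0=0$, $\eps_{K+1}=1$ and
\[
\delta=\max_{1\le a\le K}\eps_a/\eps_{a+1}.
\]

A \emph{protocol} consists of a number $t_0$ and a finite list of values of $(b,\gamma_1,\dots,\gamma_K)$, beginning with $b=0$ and ending with $b=\beta$. It does not depend on $N$, $A$ or the rates $\eps_a$. The system starts from the measure $\rho_*$ of the first value, which is a product over sites and does not involve $A$. Each further value is held for a time $t_0/\eps_1$. We then reset the clock to $t=0$ and keep the last value forever. We write $\rho_t$ for the law at time $t$ given $A$, and $\rho_*$ for the hierarchical measure of the last value.

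To measure the response, add a field $\lambda\xi$ to $z_K$ in the spin updates from time $t$ on, where $\xi$ is an independent standard Gaussian vector. Call the resulting spins $\sigma^{\lambda}$. With expectations conditional on $A$, let
\[
\Corr(t,\tau)=\E\la\sigma_t,\sigma_{t+\tau}\ra,\qquad
\Resp_\lambda(t,\tau)=\lambda^{-1}\,\E\la\xi,\sigma^{\lambda}_{t+\tau}\ra .
\]
Throughout, $o(1)$ tends to zero in probability as $N\to\infty$ with all other parameters fixed.

\begin{definition}\label{def:multi}
The dynamics \emph{multithermalizes} along a protocol, with plateaus $0=q_0<\dots<q_K<q_{K+1}=1$, if there are constants $C,c,\delta_0>0$ with the following property. For all rates with $\delta\le\delta_0$, and all $t,\tau\ge0$, $\lambda\in(0,\delta_0]$ and $0\le a\le K$,
\begin{align}
N^{-1}\KL(\rho_t\|\rho_*)&\le C\varrho(t)+o(1),\label{M1}\\
|\Corr(t,\tau)-q_a|&\le C\varrho_a(t,\tau)+o(1),\label{M2}\\
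|\Resp_\lambda(t,\tau)-\chi_a|&\le C\big(\lambda+\lambda^{-1}\varrho_a(t,\tau)\big)+o(1),\label{M3}
\end{align}
where $\chi_a=\sum_{j=a+1}^{K+1}x_j(q_j-q_{j-1})$ and
\[
\varrho(t)=e^{-c\eps_1t}+\delta,\qquad
\varrho_a(t,\tau)=\big(\varrho(t)+\eps_a\tau+e^{-c\eps_{a+1}\tau}\big)^{1/2}.
\]
\end{definition}

Thus the pair (correlation, response) is close to $(q_a,\chi_a)$ for lags $1/\eps_{a+1}\ll\tau\ll1/\eps_a$. The slope between the points $a-1$ and $a$ is $-x_a$: on each time scale the spins take the temperature of the corresponding bath.

Let $\pi_\beta$ be the Parisi measure of the SK model in zero field, and $q_\beta$ the top of its support. The equilibrium value of $H$ is $\mathsf e(\beta)=\frac\beta2\big(1-\int q^2\,\d\pi_\beta\big)$.

\begin{theorem}[Weak multibath]\label{th:SK}
Let $\beta>1$ and $\eta>0$. There exist $K$, inverse temperatures $x_a$, and a protocol ending with
\[
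b=\beta,\qquad \textstyle\sum_a\gamma_a^2\le\eta,
\]
along which the dynamics multithermalizes. Moreover:
\begin{itemize}
\item[i)] every point of $[0,q_\beta]$ is within $\eta$ of one of $q_0,\dots,q_K$, and
\[
\Big|\chi_a-\int_{q_a}^1\pi_\beta([0,q])\,\d q\Big|\le\eta\qquad(0\le a\le K);
\]
\item[ii)] for $\delta\le\delta_0$ and $t\ge0$,
\[
N^{-1}\KL\big(\mathrm{law}(\sigma_t)\,\big\|\,\mu_{\beta,0}\big)+\big|\E H(\sigma_t)-\mathsf e(\beta)\big|\le\eta+C\varrho(t)+o(1).
\]
\end{itemize}
All constants depend only on $\beta$ and $\eta$.
\end{theorem}

\begin{remark}
The bath is chosen in terms of the Parisi measure. We make no claim about arbitrary weak baths, or about the aging dynamics without a bath. A small relative entropy per spin does not imply closeness in Wasserstein distance, so ii) is compatible with the obstruction to stable sampling in \cite{EMS}.
\end{remark}

\section{The general result under replicon stability}

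A \emph{profile} consists of the numbers $x_a$ together with $0=v_0<v_1<\dots<v_K<v_{K+1}=\infty$. Put $x(v)=x_a$ on $[v_{a-1},v_a)$ and $w_a=x_{a+1}-x_a$. Let $\Phi$ solve the Parisi equation
\[
\partial_v\Phi=-\tfrac12\big(\Phi''+x(v)\,\Phi'^2\big),\qquad \Phi(v,y)=\log\cosh y-v/2\quad\text{for }v\ge v_K .
\]
With $B$ a Brownian motion and $X_0=0$, define
\[
\d X_v=x(v)M_v\,\d v+\d B_v,\qquad M_v=\Phi'(v,X_v),\qquad G_v=\Phi''(v,X_v).
\]
The following facts are standard \cite{AC1,AC2}. The function $\Phi$ is even in $y$, with $|\Phi'|<1$, $0<\Phi''\le1$ and bounded higher derivatives. Moreover $\d M=G\,\d B$, and $G$ has drift $-xG^2$. Hence $q(v)=\E M_v^2$ and $\chi(v)=\E G_v$ satisfy
\[
q'=\E G^2,\qquad\chi'=-x\,q'.
\]
We set $q_a=q(v_a)$, so that $\chi(v_a)=\chi_a$. By Girsanov's theorem, for $v\in[v_{a-1},v_a]$ the law of $X$ on $[0,v]$ has Wiener density proportional to
\begin{equation}\label{eq:density}
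\exp\Big(x_a\Phi(v,X_v)-\sum_{j<a}w_j\,\Phi(v_j,X_{v_j})\Big).
\end{equation}

Our only hypothesis is the strict replicon condition
\begin{equation}\label{R}\tag{R}
\kappa:=1-\beta^2\max_{v\le v_K}\E G_v^2>0 .
\end{equation}

\begin{lemma}\label{lem:late}
Under \eqref{R}, $\beta^2q'(v)\le1-\kappa$ for all $v\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:density} and Pr\'ekopa's theorem, $X_{v_K}$ has density $p(y)\cosh y$ with $p$ even and log-concave. For $\ell\ge0$ it follows that $q'(v_K+\ell)=e^{-\ell/2}\,\E(p*\sech^3)(B_\ell)$. The function $p*\sech^3$ is even and log-concave, hence maximal at $0$. So $q'(v_K+\ell)\le q'(v_K)$.
\end{proof}

For $b\in[0,\beta]$ the function $s(v)=v-b^2q(v)$ therefore has slope at least $\kappa$. Denote its inverse by $v(s)$, and set
\begin{equation}\label{eq:gamma}
s_a=s(v_a),\qquad\gamma_a(b)^2=s_a-s_{a-1}\qquad(a\le K).
\end{equation}
As $b$ grows, the interaction replaces part of the fields. This is Guerra's interpolation.

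\begin{theorem}[General result]\label{th:main}
Let $\beta>0$, and let the profile satisfy \eqref{R}. There are $n$ and $t_0$ such that the dynamics multithermalizes, with plateaus $q_a=q(v_a)$, along the protocol $b=0,\beta/n,2\beta/n,\dots,\beta$ with couplings \eqref{eq:gamma}.
\end{theorem}

We shall use the multi-temperature free energy, as in \cite{AMM}. Given a law $\rho$ of $(y,\sigma)$, let $f_a$ be the density of $(y^1,\dots,y^a)$ with respect to the standard Gaussian measure, with $f_0=1$. Let $f_{K+1}$ be the density of $(y,\sigma)$ with respect to the product of the Gaussian and uniform measures. Set
\[
k_a=\frac1N\,\E\log\frac{f_a}{f_{a-1}},\qquad
\mathcal F(\rho)=\E\big[bH(\sigma)+\la z_K,\sigma\ra\big]-\sum_{a=1}^{K+1}\frac{k_a}{x_a}.
\]
Then $N(F_0(0)-\mathcal F(\rho))$ is the sum of the $K+1$ conditional divergences of $\rho$ from $\rho_*$, with weights $1/x_a$. Therefore
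\begin{equation}\label{eq:FKL}
N^{-1}\KL(\rho\|\rho_*)\le F_0(0)-\mathcal F(\rho)\le(x_1N)^{-1}\KL(\rho\|\rho_*).
\end{equation}
With the couplings \eqref{eq:gamma}, Guerra's bound \cite{Gue} and Gaussian concentration give
\begin{equation}\label{eq:guerra}
F_0(0)\le\mathcal P(b)+o(1),\qquad
\mathcal P(b)=\Phi(0,0)+\frac{s_K}2+\frac{b^2}4\Big(1+\sum_{j=1}^Kw_jq_j^2\Big).
\end{equation}
Indeed, replace $b$ by $\sqrt\theta\,b$ and $\gamma_a$ by $\gamma_a(\sqrt\theta\,b)$. At $\theta=0$ the free energy is $\Phi(0,0)+v_K/2$. Guerra's computation, which the $\theta$-independent part of the fields does not affect, bounds the $\theta$-derivative of its mean by $\frac{b^2}4(1+\sum_jw_jq_j^2)-\frac{b^2}2q_K$.

\begin{proof}[Proof that Theorem \ref{th:SK} follows from Theorem \ref{th:main}]
Take $\beta'>\beta$, and consider the function $x^*(v)=\pi_{\beta'}([0,v/\beta'^2])$ in place of $x(v)$. Lopatto \cite[Theorem 1.1]{Lop} proved that the support of $\pi_{\beta'}$ is the whole interval $[0,q_{\beta'}]$. At every point $\bar q$ of the support one has $q(\beta'^2\bar q)=\bar q$ \cite{AC1}. Hence $q'=\beta'^{-2}$ on $[0,v^*]$, where $v^*=\beta'^2q_{\beta'}$.

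Approximate $x^*$ in $L^1$ by profiles with $v_K=v^*$ and vanishing mesh. The functions $q$, $q'$ and $\chi$ then converge uniformly on $[0,v^*]$ (see \cite{AC1} or \cite[Section 2]{Lop}). So \eqref{R} holds for fine enough profiles. Along the approximation, the plateaus fill $[0,q_{\beta'}]$ and
\[
\textstyle\sum_a\gamma_a(\beta)^2=s_K\to(\beta'^2-\beta^2)\,q_{\beta'},\qquad
\max_a\big|\chi_a-\int_{q_a}^1\pi_{\beta'}([0,q])\,\d q\big|\to0 .
\]
The Parisi functional is jointly continuous and has a unique minimizer \cite{AC2}, so $\pi_{\beta'}\to\pi_\beta$ weakly as $\beta'\downarrow\beta$. This proves i), with $s_K$ as small as we wish.

For ii), convexity of the divergence gives
\[
N^{-1}\KL(\mathrm{law}(\sigma)\|\mu_{\beta,0})\le k_{K+1}-\beta\,\E H+F(0)\le F(0)-\mathcal F(\rho)+\E\av|z_K|-\sum_{a\le K}k_a .
\]
By the entropy inequality, the last two terms together are at most $\log\E e^{|B_{s_K}|}$, which vanishes with $s_K$. Jensen's inequality gives $F(0)\le F_0(0)$. The bound on the divergence now follows from \eqref{eq:FKL} and \eqref{M1}.

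The entropy inequality also bounds $u\,\E H$ by this divergence plus $N^{-1}\log\mu_{\beta,0}(e^{uNH})$. The limiting SK free energy is differentiable in $\beta$, with derivative $\mathsf e(\beta)$ \cite{Tal,Pan}. Choosing first $|u|$ small, with either sign, and then $s_K$ small, we obtain the bound on the energy.
\end{proof}

\section{Examples}

Every multibath comes from a profile. Given the $x_a$ and the final couplings $\gamma_a$, put $s_a=\sum_{j\le a}\gamma_j^2$. Brouwer's theorem on the simplex $0\le q_1\le\dots\le q_K\le1$ gives a solution of $v_a=s_a+\beta^2q_a$, $q_a=q(v_a)$. Only \eqref{R} has to be checked.

\subsection{High temperature}
For $\beta<1$, condition \eqref{R} always holds because $G\le1$. So Theorem \ref{th:main} applies to every multibath with $0<x_1<\dots<x_K<1$.

\subsection{Two temperatures}
The case $K=1$ is the Ising counterpart, without quenched field, of the spin glass example of \cite{AMM}. For $v\le v_1$,
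\[
G_v=\E[1-M_{v_1}^2\,|\,X_v]+x_1\Var(M_{v_1}\,|\,X_v).
\]
Thus \eqref{R} holds if $\beta\,(x_1+\sqrt{1-q_1})<1$. By \eqref{eq:density}, $q_1\to1$ as $\gamma_1\to\infty$. At any $\beta$, a single slow bath with $x_1<1/\beta$ therefore multithermalizes the system if it is coupled strongly enough.

\subsection{Near ground states}
Every law $\nu$ on $\{\pm1\}^N$ satisfies $\beta\,\E_\nu H\ge\beta\max H-\log2-N^{-1}\KL(\nu\|\mu_{\beta,0})$. Taking $\beta$ large in Theorem \ref{th:SK}, the expected value of $H$ comes within any prescribed distance of $\max H$ in bounded time, that is, after $O(N)$ spin updates.

\section{Proof of Theorem \ref{th:main} and restricted logarithmic Sobolev inequalities}

Constants $C,c>0$ may change from line to line. They depend only on $\beta$ and the profile, and not on $b\in[0,\beta]$ or on the rates. We write w.h.p.\ for ``with probability tending to one'', and we work on the event $\|A\|_{\rm op}\le3$.

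By \eqref{eq:SDE}, each $y^a_i$ differs from an Ornstein--Uhlenbeck process by a bounded amount. So there is $C_1$ such that, uniformly in time, w.h.p.
\begin{equation}\label{eq:apriori}
\|y^a_t\|\le C_1,\qquad\|y^a_{t+\tau}-y^a_t\|\le C_1\sqrt{\eps_a\tau},\qquad\|\sigma_{t+\tau}-\sigma_t\|\le C_1\sqrt\tau+o(1).
\end{equation}

\subsection{The multi-scale TAP free energy}

Let $\Lambda_\infty(m)=\inf_y(\log\cosh y-my)$. The classical TAP functional on $(-1,1)^N$ is
\[
U_\infty(m)=bH(m)+\av\Lambda_\infty(m_i)+\tfrac{b^2}4\big(1-\|m\|^2\big)^2 .
\]
For two laws on $\{\pm1\}^N$ put
\[
\mathcal I(\nu\|\mu)=\frac1N\sum_i\E_\nu\KL\big(\nu(\sigma_i|\sigma_{-i})\,\big\|\,\mu(\sigma_i|\sigma_{-i})\big).
\]
By the chain rule, $\mathcal I$ decreases in $\nu$-mean when both laws are conditioned on the output of the same channel. The next lemma, proved in Subsection \ref{app:strong}, describes very strong fields.

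\begin{lemma}\label{lem:strong}
For every large enough constant $T$, the following holds w.h.p., uniformly over $b\le\beta$, over $z$ with $\min_\sigma\|z-T\sigma\|\le3\sqrt T$, and over laws $\nu$.
\begin{itemize}
\item[i)] The function $U_\infty+\la z,\cdot\ra$ has a unique critical point $m$. Its value there is $F(z)+o(1)$, and $\|\nabla F(z)-m\|=o(1)$.
\item[ii)] $\frac1{10}\|\E_\nu\sigma-\nabla F(z)\|^2\le N^{-1}\KL(\nu\|\mu_{b,z})\le C\,\mathcal I(\nu\|\mu_{b,z})+o(1)$.
\end{itemize}
\end{lemma}

Fix such a $T$, with $\sqrt T\ge1+C_1\sum_a\gamma_a(0)$, and set $S=s_{K+1}=s_K+T$. On the interval $[s_{a-1},s_a]$ we write $x=x_a$. Objects attached to different values of $b$ are compared through the piecewise linear time change that matches the points $s_a$.

Let $s\in[s_{a-1},s_a]$ and $p=(p_a,\dots,p_K)$. Let $\Phi^p$ solve the Parisi equation with values $x_a,\dots,x_{K+1}$ and breakpoints $t_j=s_j+b^2p_j$. Put $\Lambda(v,m)=\inf_y(\Phi^p(v,y)-my)$ and
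\[
\Psi_s(m,p)=bH(m)+\av\Lambda\big(s+b^2\|m\|^2,m_i\big)+\frac{b^2}4\Big(1+x_a\|m\|^4+\sum_{j=a}^Kw_jp_j^2\Big).
\]
Subscripts on $\Lambda$ denote partial derivatives at $(s+b^2\|m\|^2,m_i)$. We write $\hat G_i=-1/\Lambda_{mm}\in(0,1]$ and $\hat\chi=\av\hat G$. The Parisi equation becomes $\Lambda_v=-\frac12(\hat G+xm^2)$. For $\|\varphi\|=1$, two differentiations at fixed $p$ give
\begin{equation}\label{eq:hess}
\begin{split}
\la\varphi,\nabla^2_m\Psi_s\,\varphi\ra={}&b\la\varphi,A\varphi\ra-\av(\varphi^2/\hat G)-b^2\hat\chi\\
&+4b^2\la m,\varphi\ra\la\Lambda_{vm},\varphi\ra+\big(4b^4\av\Lambda_{vv}+2b^2x\big)\la m,\varphi\ra^2 .
\end{split}
\end{equation}

\begin{lemma}\label{lem:TAP}
The functions $\Lambda-\Lambda_\infty$ and $1/\Lambda_{mm}$ are smooth in $(v,(t_j),m)$, up to $v=t_a$ and $m=\pm1$.

There is $r_0>0$ with the following property. Whenever the empirical law $\nu_m$ of $m$ is within $W_1$-distance $r_0$ of the law of $M_{v(s)}$, there is a critical point $p(s,m)$ of $\Psi_s(m,\cdot)$ with $t_a\ge s+b^2\|m\|^2$. It is a Lipschitz function of $\nu_m$, continuous in $(s,b)$, and equals $(q_j)$ at the law of $M_{v(s)}$.

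The function $U_s(m)=\Psi_s(m,p(s,m))$ is smooth on each interval $[s_{a-1},s_a]$, and its two definitions agree at each $s_a$. It equals $U_\infty-s/2$ for $s\ge s_K$, and
\begin{equation}\label{eq:dU}
\partial_sU=-\tfrac12\big(\hat\chi+x\|m\|^2\big),\qquad\nabla U=bAm+\Lambda_m-b^2\hat\chi\,m .
\end{equation}
Finally, $b^2\av\hat G^2\le1-\kappa/2$, and $\nabla_m^2\Psi_s-\nabla^2U_s$ is positive semidefinite of rank at most $K$.
\end{lemma}

\begin{lemma}\label{lem:trace}
Fix $c',\kappa'>0$. Let $\hat G$ be any diagonal matrix with entries in $(0,1]$ and $b^2\av\hat G^2\le1-\kappa'$. Let $\mathsf H\succeq c'$ differ from $\hat G^{-1}+b^2\av\hat G-bA$ by a matrix of rank at most $K+2$. Then $\tr\mathsf H^{-1}=\av\hat G+o(1)$, uniformly in $\hat G$, $\mathsf H$ and $b\le\beta$.
\end{lemma}

These two lemmas are proved in Subsections \ref{app:TAP} and \ref{app:trace}.

Constants $c_0,r>0$ will be fixed in Proposition \ref{prop:concave}; put $L=1/c_0$. Let $\mathcal U_s$ be the open set of those $m$ as in Lemma \ref{lem:TAP} for which $\nabla^2U_s(m)\prec-c_0$. A \emph{branch} over a continuous path $Y$ in $\R^N$ is a continuous curve $m_s=m_s(Y)\in\mathcal U_s$ such that
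\[
\|m_0\|<r,\qquad\nabla U_s(m_s)+Y_s=0 .
\]
Its \emph{value} is $g_s(Y)=U_s(m_s)+\la Y_s,m_s\ra$. We shall see that $U_0$ is strictly concave on $\{\|m\|<r\}$. By the implicit function theorem the branch is then unique, and it is determined by the past of $Y$. Once it ceases to exist, we set $m_s=0$ and $g_s=0$.

A path is \emph{admissible} if its branch exists on $[0,S]$. Let $\depth(Y)$ be the supremum of those $R$ such that every path within uniform distance $R$ of $Y$ is admissible for every $b'\in[0,\beta]$ with $|b'-b|\le R$. Set $\depth(Y)=0$ if there is no such $R$. The depth is $1$-Lipschitz in $(Y,b)$.

Locally, $g_s$ is a smooth function of $(s,Y_s)$, with gradient $m_s$ and Hessian $(-\nabla^2U_s)^{-1}$. Hence, if $Y'$ is at distance less than $\depth(Y)$ from $Y$, integration along the segment gives
\begin{equation}\label{eq:lip}
\begin{gathered}
\|m_s(Y')-m_s(Y)\|\le L\|Y'_s-Y_s\|,\\
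0\le g_s(Y')-g_s(Y)-\la m_s(Y),Y'_s-Y_s\ra\le\tfrac L2\|Y'_s-Y_s\|^2 .
\end{gathered}
\end{equation}
Suppose that $Y$ is a Brownian motion with drift. By Lemma \ref{lem:trace}, the second order term in It\^o's formula cancels the term $-\hat\chi/2$ in \eqref{eq:dU}. So, as long as the branch exists,
\begin{equation}\label{eq:ito}
\d g_s=\la m_s,\d Y_s\ra-\tfrac x2\|m_s\|^2\,\d s+o(1)\,\d s ,
\end{equation}
where the $o(1)$ is uniform over paths.

\subsection{Local concavity along the typical trajectory}

Given a standard Brownian motion $W$ in $\R^N$, independent of $A$, the \emph{TAP flow} is the solution of
\[
\d\hat Y_s=x\,m_s(\hat Y)\,\d s+\d W_s,\qquad\hat Y_0=0 .
\]

\begin{proposition}\label{prop:concave}
There are $c_0,r>0$ and $r_1\in(0,1)$ such that the following holds w.h.p., for every $b\in[0,\beta]$. The function $U_0$ is strictly concave on $\{\|m\|<r\}$. The flow exists on $[0,S]$, and $\depth(\hat Y)\ge6r_1$. Along the flow, uniformly in $s$,
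\[
\|m_s\|^2=q(v(s))+o(1),\qquad\hat\chi=\chi(v(s))+o(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a coupling.} At each site take independent continuous Gaussian martingales $Z_v$ and $W_{s(v)}$, with variances $q(v)$ and $s(v)$. Then $B_v=bZ_v+W_{s(v)}$ is a Brownian motion. Let $X,M,G$ be the vectors of the i.i.d.\ processes that it drives.

Fix a small $\Delta>0$. Define $\vartheta_k$ by $q(\vartheta_k)=k\Delta$, and let $\bar k$ be the first index with $\vartheta_{\bar k}\ge v(S)$. For $1\le k\le\bar k$ let
\[
\zeta_k=\Delta^{-1/2}(Z_{\vartheta_{k+1}}-Z_{\vartheta_k}),
\]
and let $e_k$ be the Gram--Schmidt orthonormalization of the vectors $\Delta^{-1/2}(M_{\vartheta_k}-M_{\vartheta_{k-1}})$. By the law of large numbers, orthonormalization changes these vectors by $o(1)$.

Let $\Pi_k^\perp$ project on the orthogonal complement of $e_1,\dots,e_k$, and put $\hat\zeta_k=\Pi_k^\perp\zeta_k+2^{-1/2}\la e_k,\zeta_k\ra e_k=\zeta_k+o(1)$. With $\tilde A$ an independent GOE matrix, define
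\begin{equation}\label{eq:coupling}
A\varphi=\sum_{k\le\bar k}\big(\la\hat\zeta_k,\varphi\ra e_k+\la e_k,\varphi\ra\hat\zeta_k\big)+\Pi_{\bar k}^\perp\tilde A\,\Pi_{\bar k}^\perp\varphi .
\end{equation}
Condition on all of $W$ and on $Z$ up to time $\vartheta_k$. Then $e_1,\dots,e_k$ are fixed and $\zeta_k$ is standard Gaussian. By downward induction on $k$, the terms of index at least $k$ together with the last term form a GOE matrix on the range of $\Pi_{k-1}^\perp$. For $k=1$ this says that $A$ is a GOE matrix independent of $W$. We may therefore use this realization of $(A,W)$.

\smallskip
\emph{Step 2: $M$ is almost a branch.} Write $\approx$ when the norm of the difference tends to zero, uniformly in $v\le v(S)$, as $N\to\infty$ and then $\Delta\to0$. Doob's inequality controls the times between grid points.

For $k<l$ we have $\E[\zeta_{k,i}M_{\vartheta_l,i}]=b\,\Delta^{-1/2}\int_{\vartheta_k}^{\vartheta_{k+1}}\chi\,\d q$, and for $k\ge l$ this expectation vanishes. So \eqref{eq:coupling} gives
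\[
AM_v\approx Z_v+b\int_0^v\chi\,\d M=Z_v+b\,\chi(v)M_v+b\int_0^vxM\,\d q .
\]
Put $Y^\circ_s=W_s+\int_0^sx\,M_{v(s')}\,\d s'$. Since $\d v=\d s+b^2\d q$, at $s=s(v)$ we obtain
\[
X_v\approx Y^\circ_s+bAM_v-b^2\chi(v)M_v .
\]
At $m=M_v$, Lemma \ref{lem:TAP} gives $\Lambda_m\approx-X_v$ and $\hat\chi\approx\chi(v)$. Hence, by \eqref{eq:dU},
\begin{equation}\label{eq:almost}
\nabla U_s(M_{v(s)})+Y^\circ_s\approx0 .
\end{equation}

\smallskip
\emph{Step 3: the Hessian.} Fix $a$ and $v\in[v_{a-1},v_a]$ with $v\le v(S)$. Abbreviate $x=x_a$, $M=M_v$, $G=G_v$, and let primes on functions of $X_v$ denote derivatives. We bound \eqref{eq:hess} for $\|\varphi\|=1$ and $\|m-M\|\le2r$, with time and coupling within $r$ of $s(v)$ and $b$. An \emph{error} is a term that is uniformly small when $r$ and $\Delta$ are small and $N$ is large.

By Lemma \ref{lem:TAP}, every coefficient in \eqref{eq:hess} except $1/\hat G$ may be replaced, up to an error, by its value at $(v,M)$ and $p=(q_j)$. The Legendre relations and the Parisi equation give these values:
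\[
\Lambda_{vm}=-\frac{G'}{2G}-xM,\qquad4\Lambda_{vv}=G''-\frac{G'^2}{G}+2xG^2 .
\]

Write $\varphi=\sum_k\varphi_ke_k+\varphi^\perp$, and let $\zeta_0$ be a new standard Gaussian vector. The process $\la u,\tilde Au\ra$ has smaller increments than $2\|u\|\la\zeta_0,u\ra$. Indeed, the variances of the increments between $u$ and $u'$ differ by
\[
\tfrac2N\big[(\|u\|^2-\|u'\|^2)^2+2(\|u\|\|u'\|-\la u,u'\ra)^2\big].
\]
Apply the Sudakov--Fernique inequality conditionally on $(Z,W)$, and then Gaussian concentration in $\tilde A$. By \eqref{eq:coupling}, in bounding the supremum of \eqref{eq:hess} we may replace
\[
\la\varphi,A\varphi\ra\quad\text{by}\quad2\la\varphi,\zeta\ra,\qquad\zeta=\sum_k\varphi_k\zeta_k+\|\varphi^\perp\|\,\zeta_0 .
\]

Regard the finitely many coefficients of $\zeta$ as parameters. The sites are then i.i.d.\ and each $\zeta_i$ is standard Gaussian. The laws of large numbers below are uniform in these parameters. Let $\alpha(v')=\Cov(\zeta_i,Z_{v',i})$. Then
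\begin{equation}\label{eq:alpha}
\alpha(0)=0,\qquad\int\dot\alpha^2\le1,\qquad|\alpha(v')-\la\varphi,M_{v'}\ra|\le C\sqrt\Delta+o(1).
\end{equation}
Set $\alpha_j=\alpha(v_j)$, $\bar\alpha=\alpha(v)$ and
\[
\Xi=b\zeta+b^2\int_0^vM_{v'}\,\d(x\alpha)(v')=b^2\int_0^v\dot\alpha\,\d X+b^2\sum_{j<a}w_j\alpha_jM_{v_j}+\zeta' .
\]
Here $\zeta'=b\zeta-b^2\int_0^v\dot\alpha\,\d B$ is Gaussian and independent of $X$ on $[0,v]$.

The variable $\Xi$ is chosen to match the density \eqref{eq:density}. For a function $f$ of $X_v$, let $\mathsf Df=f'+xMf$. Cameron--Martin integration by parts in the direction $b^2\alpha$, applied once and then twice, gives
\begin{equation}\label{eq:IBP}
\begin{gathered}
\E[f\,\Xi]=b^2\bar\alpha\,\E\,\mathsf Df,\\
\E[f\,\Xi^2]=b^2\,\E f+b^4\sum_{j<a}w_j\alpha_j^2\,\E[fG_{v_j}]+b^4\bar\alpha^2\,\E\,\mathsf D^2f .
\end{gathered}
\end{equation}
Now let
\[
u=\Xi-b^2\bar\alpha\,\frac{\mathsf DG}G=b\zeta+2b^2\bar\alpha\Lambda_{vm}+b^2\Big(\int_0^vM_{v'}\,\d(x\alpha)+x\bar\alpha M\Big).
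\]
By \eqref{eq:alpha}, twice the scalar product of $\varphi$ with the last bracket is, up to an error,
\[
2\int_0^v\alpha\,\d(x\alpha)+2x\bar\alpha^2=\sum_{j<a}w_j\alpha_j^2+3x\bar\alpha^2 .
\]
So, up to an error, the expression to be bounded is
\[
2\la\varphi,u\ra-\av(\varphi^2/\hat G)-b^2\chi(v)+4b^4\bar\alpha^2\,\E\Lambda_{vv}-\Sigma^2,\qquad
\Sigma^2=b^2\Big(\sum_{j<a}w_j\alpha_j^2+x\bar\alpha^2\Big).
\]
Since $\hat G\le1$, its first two terms are at most $\av(\hat Gu^2)-\|\varphi-\hat Gu\|^2$. In this bound $\hat G$ may be replaced by $G$, because $\|\hat G-G\|$ is an error and $\av u^4\le C$.

A direct computation gives $(\mathsf DG)^2/G-\mathsf D^2G+4\Lambda_{vv}=xG^2$. Together with \eqref{eq:IBP}, this yields
\begin{align*}
\E[Gu^2]+4b^4\bar\alpha^2\,\E\Lambda_{vv}
&=b^2\chi(v)+b^4\sum_{j<a}w_j\alpha_j^2\,\E[GG_{v_j}]+b^4x\bar\alpha^2\,\E G^2\\
&\le b^2\chi(v)+(1-\kappa)\Sigma^2 .
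\end{align*}
The inequality uses $w_j>0$, the Cauchy--Schwarz inequality and Lemma \ref{lem:late}. Taking $f=G^2$ in \eqref{eq:IBP} and using $x\ge x_1$, we also find $(\E[G^2u^2])^{1/2}\le1-\kappa/2+C\Sigma$. As $\|\varphi\|=1$, the whole expression is, up to an error, at most
\[
-\big(\kappa/2-C\Sigma\big)_+^2-\kappa\Sigma^2\le-2c_0
\]
for some constant $c_0>0$. We fix $r<r_0/3$ so small that the error is less than $c_0$ for all small $\Delta$.

Apply this on a fine grid of values of $v$. We conclude that w.h.p., for all $s$ and all couplings within $r$ of $b$, the set $\mathcal U_s$ contains every $m\in(-1,1)^N$ with $\|m-M_{v(s)}\|\le r$. Since $M_0=0$, this includes the claim on $U_0$.

\smallskip
\emph{Step 4: conclusion.} Suppose that $R=\|\nabla U_s(M_{v(s)})+Y_s\|\le c_0r/2$. By strong concavity, the maximizer of $U_s+\la Y_s,\cdot\ra$ on that ball lies within $R/c_0$ of its center. It is not on the boundary of the cube, where $\Lambda_\infty$ has infinite slope. So it is a critical point, and it depends continuously on $s$.

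By \eqref{eq:almost} and continuity in $b$, it follows that $\depth(Y^\circ)\ge7r_1$, for some $r_1$ independent of $\Delta$, and that $m_s(Y^\circ)\approx M_{v(s)}$. Now \eqref{eq:lip} and Gronwall's lemma give $\hat Y\approx Y^\circ$. The law of $(A,\hat Y)$ does not depend on $\Delta$, so we may let $\Delta\to0$.
\end{proof}

Only finitely many values of $b$ will be used. By the subsequence principle, we may fix from now on a deterministic sequence of matrices along which \eqref{eq:guerra}, Lemmas \ref{lem:strong} and \ref{lem:trace}, and Proposition \ref{prop:concave} hold for these values.

\subsection{Restricted logarithmic Sobolev inequalities}

Let $\rho$ be a law of $(y,\sigma)$, and let $h$ be a static field acting on the spins, with $\|h\|\le r_1$. The \emph{lift} of $\rho$ is the random path $Y$ defined as follows, with independent auxiliary noises.
\begin{itemize}
\item For $a\le K$, on $[s_{a-1},s_a]$ it is a Brownian bridge from $h+z_{a-1}$ to $h+z_a$.
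\item On $[s_K,S]$ it is $h+z_K+(s-s_K)\sigma$ plus a Brownian motion.
\end{itemize}
A sequence of laws is \emph{regular} if the $k_a$ are bounded and, w.h.p., $\depth(Y)\ge r_1$ and $\|y^a\|\le C_1$ for all $a$.

Write $m_s=m_s(Y)$. Put $g^a=g_{s_a}(Y)$ for $0\le a\le K$, and $g^{K+1}=bH(\sigma)+\la Y_{s_K},\sigma\ra-s_K/2$. Our substitutes for the conditional divergences are
\[
D_a=k_a-x_a\,\E[g^a-g^{a-1}]\quad(1\le a\le K+1),\qquad D=\sum_a\max(D_a,0).
\]
For a regular sequence $\E g^0=U_0(0)+O(\|h\|)+o(1)$, and $U_0(0)=\mathcal P(b)-s_K/2$. Hence
\begin{equation}\label{eq:sum}
\sum_aD_a/x_a=\mathcal P(b)-\mathcal F(\rho)+O(\|h\|)+o(1).
\end{equation}
Finally, let $J_{aj}=\partial_{y^j}\log f_a$ and $\bar\sigma_a=\E[\sigma|y^1,\dots,y^a]$, with $\bar\sigma_{K+1}=\sigma$. The Fisher informations are
\[
I_a=\E\|J_{aa}-x_a\gamma_am_{s_a}\|^2\quad(a\le K),\qquad I_{K+1}=\E\,\mathcal I\big(\rho(\cdot|y)\,\big\|\,\mu_{b,h+z_K}\big).
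\]

\begin{theorem}\label{th:LSI}
For every regular sequence of laws with smooth densities:
\begin{itemize}
\item[i)] $-o(1)\le D_a\le CI_a+o(1)$ for $1\le a\le K+1$;
\item[ii)] $\E\|\bar\sigma_a-m_{s_a}\|^2\le C\sum_{j>a}D_j+o(1)$ for $0\le a\le K$;
\item[iii)] under a suitable coupling with the TAP flow,
\[
\E\min\big(1,\sup_s\|Y_s-\hat Y_s\|\big)\le C(\sqrt D+\|h\|)+o(1).
\]
\end{itemize}
The same holds if all densities and conditional expectations are also conditioned on an auxiliary random variable, over which one then averages.
\end{theorem}

\begin{proof}
Let $\E_s$ denote conditional expectation given $Y$ up to time $s$, and given the auxiliary variable if there is one. In this filtration $\d Y=u\,\d s+\d W$, with $W$ a Brownian motion. On each interval $[s_{a-1},s_a]$ the drift $u$ is a martingale. For $a\le K$ it is the F\"ollmer drift \cite{Leh}, so that
\[
u_s=\gamma_a^{-1}\E_sJ_{aa},\qquad k_a=\tfrac12\int_{s_{a-1}}^{s_a}\E\|u_s\|^2\,\d s .
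\]
On the last interval $u_s=\E_s\sigma$. Put $e(s)=(\E\|u_s-xm_s\|^2)^{1/2}$. The event $\{\depth(Y)<r_1\}$ contributes $o(1)$ whenever we use \eqref{eq:lip} or \eqref{eq:ito}, because $\|m_s\|\le1$ and $\int\E\|u\|^2$ is bounded.

\smallskip
\emph{Step 1: a formula for $D_a$.} By \eqref{eq:ito},
\begin{equation}\label{eq:Da}
D_a=\tfrac12\int_{s_{a-1}}^{s_a}e(s)^2\,\d s+o(1)\qquad(a\le K).
\end{equation}
Let $\nu_S$ be the conditional law of $\sigma$ at time $S$, and $R=N^{-1}\E\KL(\nu_S\|\mu_{b,Y_S})$. The information gained about $\sigma$ on $[s_K,S]$ is $\frac N2\int(1-\E\|u_s\|^2)\,\d s$. Therefore
\[
R=k_{K+1}+\tfrac12\int_{s_K}^S(1-\E\|u_s\|^2)\,\d s-\E\big[bH(\sigma)+\la Y_{s_K},\sigma\ra\big]-T+\E F(Y_S).
\]
W.h.p.\ $\|Y_S-T\sigma\|\le3\sqrt T$, so Lemma \ref{lem:strong} gives $F(Y_S)=g_S+S/2+o(1)$. Using \eqref{eq:ito} once more, we get
\begin{equation}\label{eq:Dlast}
D_{K+1}=\tfrac12\int_{s_K}^Se(s)^2\,\d s+R+o(1).
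\end{equation}
The same lemma and the monotonicity of $\mathcal I$ under conditioning give
\begin{equation}\label{eq:end}
e(S)^2\le10R+o(1),\qquad R\le CI_{K+1}+o(1).
\end{equation}

\smallskip
\emph{Step 2: $m$ is almost a martingale.} We claim that, for $s<s'\le S$,
\begin{equation}\label{eq:mart}
\mathsf d:=\big(\E\|\E_sm_{s'}-m_s\|^2\big)^{1/2}\le2L\int_s^{s'}e+o(1).
\end{equation}
Let $\theta=\min(r_1/3,1/L)$. Shift the whole path by the vector $h'=\theta(\E_sm_{s'}-m_s)$, which is known at time $s$. Let $m'$ and $g'$ be the branch and the value of the shifted path. Subtracting the two instances of \eqref{eq:ito} gives
\[
\E[g'_{s'}-g_{s'}]-\E[g'_s-g_s]=\E\int_s^{s'}\Big(\la m'-m,u-xm\ra-\tfrac x2\|m'-m\|^2\Big)+o(1).
\]
By \eqref{eq:lip}, the left side is at least $\theta\mathsf d^2-\frac L2\theta^2\mathsf d^2-o(1)\ge\frac\theta2\mathsf d^2-o(1)$. The right side is at most $L\theta\,\mathsf d\int_s^{s'}e+o(1)$. This proves \eqref{eq:mart}.

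\smallskip
\emph{Step 3: conclusion.} On $[s_{a-1},s_a]$, the martingale property of $u$ and \eqref{eq:mart} give
\[
e(s)\le e(s_a)+2L\int_s^{s_a}e+o(1).
\]
So $e(s)\le Ce(s_a)+o(1)$ by Gronwall's lemma. For $a\le K$ the terminal value on this interval is $e(s_a)=\sqrt{I_a}/\gamma_a$. Part i) now follows from \eqref{eq:Da}--\eqref{eq:end}.

Since $\bar\sigma_a=\E_{s_a}u_S$, the square root of the left side of ii) is at most $e(S)+2L\int_{s_a}^Se+o(1)$. This proves ii).

For iii), drive $\hat Y$ by the Brownian motion $W$ above. Use \eqref{eq:lip} around $\hat Y$, together with Proposition \ref{prop:concave} and Gronwall's lemma. W.h.p.\ this gives
\[
\sup_s\|Y_s-\hat Y_s\|\le C\Big(\|h\|+\int_0^S\|u-xm\|\Big)
\]
whenever the right side is less than $6r_1$. We conclude by Markov's inequality, \eqref{eq:Da} and \eqref{eq:Dlast}.
\end{proof}

\subsection{Entropy dissipation on each time scale}

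\begin{proposition}\label{prop:diss}
Let $\delta\le1$. Suppose that $b$ and $h$ are constant on a bounded interval $[t_1,t_2]$, and that the law of the dynamics is regular, uniformly on this interval. Then, for $t\in[t_1,t_2]$,
\[
D_a(t)\le C\,e^{-c\eps_a(t-t_1)}\sum_{j\ge a}D_j(t_1)+C\delta+o(1).
\]
The same holds with $\sigma_{t_1}$ as auxiliary conditioning variable.
\end{proposition}

\begin{proof}
For fixed $N$ and $t>t_1$ the densities are smooth and positive. By the Feynman--Kac formula, their logarithms and logarithmic gradients grow at most linearly in $y$. This justifies the differentiations below.

The field $y^j$, for $j\le\min(a,K)$, contributes to $\frac{\d}{\d t}N^{-1}\E\log f_a$ the term
\[
-\eps_j\,\E\la J_{aj},J_{aj}-x_j\gamma_j\bar\sigma_a\ra
=-\eps_j\,\E\big\|J_{aj}-\tfrac12x_j\gamma_j\bar\sigma_a\big\|^2+O(\eps_j).
\]
For $j<a$, the pair $(J_{a-1,j},\bar\sigma_{a-1})$ is a conditional expectation of $(J_{aj},\bar\sigma_a)$. By Jensen's inequality, these slower fields contribute at most $C\eps_{a-1}$ to $\dot k_a$. Hence, for $a\le K$,
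\begin{equation}\label{eq:kdot}
\dot k_a\le-\eps_a\,\E\la J_{aa},J_{aa}-x_a\gamma_a\bar\sigma_a\ra+C\eps_{a-1}.
\end{equation}

Use the same auxiliary noises for the lifts at all times. Given these noises, $g^a$ is a smooth function of $(y^1,\dots,y^a)$ on the open set where the branch reaches $s_a$. Its gradient and Hessian are bounded there. A point with $\depth(Y)\ge r_1$ is at distance at least $c$ from the complement of this set.

Two sets at distance $c$ in a Hilbert space are separated by a $C^{1,1}$ cutoff whose bounds depend only on $c$ \cite{LL}. Multiplying $g^a$ by such a cutoff gives a globally defined function $\tilde g^a$, bounded together with its gradient and Hessian. It agrees with $g^a$ near every point with $\depth(Y)\ge r_1$ and $\|y^j\|\le C_1$. Replacing $g^a$ by $\tilde g^a$ for $a\le K$ changes each $D_a$ by $o(1)$; call the result $\tilde D_a$. Similarly, $\E\|\nabla_{y^a}\tilde g^a-\gamma_am_{s_a}\|^2=o(1)$.

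An integration by parts in $y^a$ gives
\[
\frac{\d}{\d t}\E[\tilde g^a-\tilde g^{a-1}]=-\eps_a\,\E\la\nabla_{y^a}\tilde g^a,J_{aa}-x_a\gamma_a\bar\sigma_a\ra+O(\eps_{a-1}).
\]
Combine this with \eqref{eq:kdot}, and write $J=J_{aa}-x_a\nabla_{y^a}\tilde g^a$. We obtain
\begin{align*}
\frac{\d}{\d t}\tilde D_a&\le-\eps_a\,\E\big\la J,\;J+x_a(\nabla_{y^a}\tilde g^a-\gamma_a\bar\sigma_a)\big\ra+C\eps_{a-1}\\
&\le\eps_a\Big(-\tfrac14I_a+C\,\E\|\bar\sigma_a-m_{s_a}\|^2+C\delta+o(1)\Big).
\end{align*}
For $a=K+1$ the fields contribute at most $C\eps_K$. The spin updates act on $\tilde D_{K+1}$ as they do on $N^{-1}\E\KL(\rho(\cdot|y)\|\mu_{b,h+z_K})$, so they contribute at most $-I_{K+1}$. By Theorem \ref{th:LSI}, for every $a$,
\[
\frac{\d}{\d t}\tilde D_a\le\eps_a\Big(-c\,\tilde D_a+C\sum_{j>a}\tilde D_j+C\delta+o(1)\Big).
\]
This triangular system is integrated by downward induction on $a$, using $\eps_j\ge\eps_a$ for $j>a$.
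\end{proof}

\subsection{Convergence to $\rho_*$: proof of Theorem \ref{th:main}, first part}

It remains to show that the law stays regular. We need a concentration property, proved in Subsection \ref{app:conc}.

\begin{lemma}\label{lem:conc}
Consider the dynamics at a fixed time during or after a protocol, possibly with a deterministic static field switched on. If a set of configurations has probability at least $\frac12$, then each of its fixed neighbourhoods for the distance $\|\sigma-\sigma'\|+\sum_a\|y^a-y'^a\|$ has probability tending to one.
\end{lemma}

\begin{proposition}\label{prop:stay}
There is $\delta_1>0$ with the following property. Let $\delta\le\delta_1$ and $\|h\|\le\delta_1$. Suppose that at time $t_1$ we have $D\le\delta_1+o(1)$, and $\depth(Y)\ge3r_1$ w.h.p. Then, as long as $b$ and $h$ are unchanged, the law is regular uniformly on bounded intervals, and $\depth(Y)\ge4r_1$ w.h.p.\ at each fixed time.
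\end{proposition}

\begin{proof}
The entropies $k_a$ stay bounded on bounded intervals. Indeed, the fields increase their sum at a bounded rate, and the spin updates decrease $k_{K+1}-\E g^{K+1}$. In view of \eqref{eq:apriori}, only the depth is at issue.

Suppose that at some time the law is regular, with $D$ and $\|h\|$ below a small constant $\delta_2$. By Theorem \ref{th:LSI} iii) and Proposition \ref{prop:concave}, $\depth(Y)\ge5r_1$ with probability at least $\frac34$. Consider the set of configurations for which this event has conditional probability at least $\frac12$. This set has probability at least $\frac12$. On it, Gaussian concentration in the auxiliary noises gives $\depth(Y)\ge\frac92r_1$ with conditional probability at least $1-e^{-cN}$. The lift is a Lipschitz function of the configuration, so Lemma \ref{lem:conc} yields $\depth(Y)\ge4r_1$ w.h.p.

By \eqref{eq:apriori}, the depth then stays above $2r_1$ w.h.p.\ for a further time that does not depend on $N$. Proposition \ref{prop:diss}, applied from $t_1$, gives $D\le C\delta_1+o(1)$ up to the end of this additional time. Choose $\delta_1$ with $C\delta_1<\delta_2$, and iterate.
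\end{proof}

\begin{proof}[Proof of \eqref{M1}]
Take $h=0$. At $b=0$, the lift of $\rho_*$ consists of $N$ independent copies of $X$, by \eqref{eq:density}. This is the TAP flow for $b=0$. So $D=o(1)$, and $\depth(Y)\ge6r_1$ w.h.p.

Suppose that just before a step of the protocol
\begin{equation}\label{eq:induct}
D\le\tfrac12x_1\delta_1+o(1),\qquad\depth(Y)\ge4r_1\ \text{ w.h.p.}
\end{equation}
The step changes $b$, the $\gamma_a$, $\mathcal P(b)$, $\mathcal F(\rho)$ and, w.h.p., the lift by $O(1/n)$. For $n$ large the new depth is at least $3r_1$ w.h.p., and \eqref{eq:sum} gives $D\le\delta_1+o(1)$. By Propositions \ref{prop:stay} and \ref{prop:diss}, after a further time $t$,
\[
D\le C\delta_1e^{-c\eps_1t}+C\delta+o(1).
\]
Choose $t_0$ large and $\delta_0$ small. Then \eqref{eq:induct} holds again for $t\ge t_0/\eps_1$.

By induction, at every fixed time $t\ge0$ after the protocol, \eqref{eq:induct} holds and
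\begin{equation}\label{eq:final}
D(t)\le C\varrho(t)+o(1).
\end{equation}
Inequality \eqref{M1} follows from \eqref{eq:FKL}, \eqref{eq:guerra} and \eqref{eq:sum}.
\end{proof}

\subsection{Correlation and response: proof of Theorem \ref{th:main}, second part}

Let $Y^t$ be the lift at time $t$, and write $\varrho_a=\varrho_a(t,\tau)$.

\begin{proof}[Proof of \eqref{M2}]
Condition on $\sigma_t$. This does not change the law of the lift, and it increases each $k_j$ by at most $\log2$. By Proposition \ref{prop:diss}, the conditioned quantities satisfy
\[
\sum_{j>a}D_j(t+\tau)\le C\varrho_a^2+o(1).
\]
Theorem \ref{th:LSI} ii) then gives
\[
\Corr(t,\tau)=\E\la\sigma_t,m_{s_a}(Y^{t+\tau})\ra+O(\varrho_a)+o(1).
\]
On $[0,s_a]$ the lift involves only $y^1,\dots,y^a$. By \eqref{eq:apriori} and \eqref{eq:lip}, replacing $Y^{t+\tau}$ by $Y^t$ costs $O(\sqrt{\eps_a\tau})+o(1)$.

Now apply Theorem \ref{th:LSI} ii) at time $t$ without conditioning, together with \eqref{eq:final}. This replaces $\sigma_t$ by $m_{s_a}(Y^t)$, at a cost $O(\varrho_a)+o(1)$. Finally, $\E\|m_{s_a}(Y^t)\|^2=q_a+O(\varrho_a)+o(1)$ by Theorem \ref{th:LSI} iii) and Proposition \ref{prop:concave}.
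\end{proof}

\begin{proof}[Proof of \eqref{M3}]
Condition on $\xi$. We may assume $\|\xi\|\le2$, and we switch on $h=\lambda\xi$ at time $t$. This shifts the lift by $h$. If $\delta_0$ is small, \eqref{eq:induct} and \eqref{eq:sum} show that Proposition \ref{prop:stay} applies. Arguing as for \eqref{M2}, we get
\[
\E\la\xi,\sigma^\lambda_{t+\tau}\ra=\E\la\xi,m_{s_a}(Y^t+\lambda\xi)\ra+O(\varrho_a)+o(1).
\]
Here $Y^t$ is the unperturbed lift, which is independent of $\xi$.

Integrate by parts in $\xi$ on the ball $\|\xi\|\le2$; the boundary term is exponentially small. By Lemma \ref{lem:trace}, the main term equals $\lambda\,\E\hat\chi+o(1)$, with $\hat\chi$ evaluated at $m_{s_a}(Y^t+\lambda\xi)$. By Lemma \ref{lem:TAP}, $\hat\chi$ is a Lipschitz function of $m$. Comparison with the TAP flow therefore gives $\E\hat\chi=\chi_a+O(\lambda+\varrho_a)+o(1)$.
\end{proof}

\section{Appendix}

\subsection{Regularity of the TAP functional: proof of Lemma \ref{lem:TAP}}\label{app:TAP}

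Let $\ell_a=t_a-v$, and $\ell_j=t_j-t_{j-1}$ for $j>a$. Write $\Phi^p(v,y)=y-t_K/2+\psi(e^{-2y})$. The function $\psi$ is obtained from $\log\frac{1+u}2$ by the Cole--Hopf steps
\[
e^{x_j\psi(u)}\ \longmapsto\ \E\exp\big(x_jB_{\ell_j}+x_j\psi(ue^{-2B_{\ell_j}})\big).
\]
These steps preserve smoothness in $\ell\ge0$ and $u\ge0$, polynomial growth of the derivatives, and the property $\psi'(0)>0$. So $m=\partial_y\Phi^p=1-2u\psi'(u)$ is a smooth change of variable near $u=0$. In this variable, $\Lambda=\psi(u)-t_K/2-\frac{1-m}2\log u$. This equals $-\frac{1-m}2\log(1-m)$ plus a smooth function, and so does $\Lambda_\infty$. Also $\partial_y^2\Phi^p$ is smooth in $u$. By symmetry the first claim follows. We extend $\Lambda-\Lambda_\infty$ smoothly to slightly negative $\ell_a$.

Let $Q(v';m)=\E[M_{v'}^2\,|\,M_v=m]$, computed with breakpoints $t$. The Auffinger--Chen formula \cite{AC2} states that, for $\bar v\ge t_K$,
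\[
\Phi^p(v,y)=\max_u\,\E\Big[\Phi^p\Big(\bar v,\;y+B_{\bar v}-B_v+\int_v^{\bar v}xu\Big)-\frac12\int_v^{\bar v}xu^2\Big].
\]
The maximum is over adapted controls with $|u|\le1$, and it is attained at $u=M$. Use this same control for other breakpoints $t'$, and use the convexity of $\log\cosh$. This gives
\[
\Lambda^{t'}(v,m)\ge\Lambda^t(v,m)-\frac12\sum_jw_j\int_{t_j}^{t'_j}Q(v';m)\,\d v',
\]
with equality at $t'=t$. Consequently, also at $\ell_a=0$ by continuity,
\[
\partial_{t_j}\Lambda=-\tfrac12w_jQ(t_j;m),\qquad\partial_t^2\Lambda\succeq-\tfrac12\operatorname{diag}\big(w_jQ'(t_j;m)\big).
\]

Thus $\partial_{p_j}\Psi_s=\frac{b^2}2\mathcal E_j$, where
\[
\mathcal E_j=w_j\Big(p_j-\int Q(t_j;m)\,\d\nu_m\Big),\qquad v=s+b^2\|m\|^2 .
\]
When $\nu_m$ is replaced by the law of $M_{v(s)}$, the point $p=(q_j)$ solves $\mathcal E=0$. At this point
\[
\partial_p\mathcal E\succeq\operatorname{diag}\big(w_j(1-b^2q'(v_j))\big)\succeq\kappa\operatorname{diag}(w_j).
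\]
The implicit function theorem, uniformly over the compact set of $(s,b)$, gives $r_0$ and a locally unique solution $p(s,m)$. It has the stated regularity, and $\partial_p\mathcal E\succ0$ there.

We now check that $\ell_a\ge0$. Since $Q(t_a;m)=m^2$ when $\ell_a=0$, we can write $\int Q(t_a;m)\,\d\nu_m-\|m\|^2=\ell_a\Theta$ with $\Theta$ continuous. At the reference point $\Theta$ is an average of $q'$. So $b^2\Theta\le1-\kappa/2$ if $r_0$ is small, and in the same way $b^2\av\hat G^2\le1-\kappa/2$. The equation $\mathcal E_a=0$ reads
\[
(1-b^2\Theta)\,\ell_a=s_a-s .
\]
Hence $\ell_a\ge0$. At $s=s_a$ we get $\ell_a=0$ and $p_a=\|m\|^2$. There $\Psi_s$ and the remaining equations reduce to those of the next interval, so the two definitions of $U_{s_a}$ agree.

The envelope theorem gives \eqref{eq:dU}. For $b>0$,
\[
\nabla^2_m\Psi-\nabla^2U=(\partial_p\nabla_m\Psi)(\partial_p^2\Psi)^{-1}(\partial_p\nabla_m\Psi)^{*},
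\]
which is positive semidefinite of rank at most $K$. For $b=0$ the difference vanishes.\qed

\subsection{The susceptibility: proof of Lemma \ref{lem:trace}}\label{app:trace}

Fix a noncommutative polynomial in $A$ and $\hat G$. For deterministic $\hat G$, its expected normalized trace differs by $o(1)$ from its value when $A$ is semicircular and free from $\hat G$ \cite{Voi}. After truncating the spectrum of $A$ at $\pm3$, the trace concentrates at speed $N^2$. The cube $[0,1]^N$ has nets of size $e^{O(N)}$ in the maximum norm. So the convergence is uniform in $\hat G$.

Let $\hat\chi=\av\hat G$, and define $P_{-1}=0$, $P_0=\hat G$ and $P_{k+1}=\hat G(AP_k-\hat\chi P_{k-1})$. Let $\nu$ be the empirical law of the entries of $\hat G$. The free pair can be realized on $\bigoplus_{k\ge1}L^2(\nu)^{\otimes k}$, with state given by the vector $1\in L^2(\nu)$. Here $\hat G$ multiplies the first factor, and $A$ is the sum of the operator $f\mapsto1\otimes f$ and its adjoint. By induction, $P_k1=\hat G^{\otimes(k+1)}$. Therefore, for $k\ge1$,
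\[
\tr P_k=o(1),\qquad\tr P_k^*P_k=(\av\hat G^2)^{k+1}+o(1).
\]
For $R_n=\sum_{k\le n}b^kP_k$, the recursion gives
\[
(\hat G^{-1}+b^2\hat\chi-bA)R_n=I+\mathcal R_n,\qquad\mathcal R_n=b^{n+1}\big(\hat\chi P_{n-1}+b\hat\chi P_n-AP_n\big).
\]
We have $\tr\mathcal R_n^*\mathcal R_n\le C(1-\kappa')^{n-1}+o(1)$. The matrix $R_n-\mathsf H^{-1}(I+\mathcal R_n)$ has rank at most $K+2$ and norm bounded independently of $N$. So its normalized trace is $o(1)$. Let $N\to\infty$ and then $n\to\infty$.\qed

\subsection{Strong fields: proof of Lemma \ref{lem:strong}}\label{app:strong}

In this subsection the constants do not depend on $T$. Call $z$ \emph{strong} if at most $\epsilon N$ of its coordinates satisfy $|z_i|\le1/\epsilon$, where $\epsilon$ is a small constant. If $t$ is large and $\min_\sigma\|z-t\sigma\|/t$ is small, then $z$ is strong. By a union bound, w.h.p.\ all principal submatrices of $A$ of size at most $3\sqrt\epsilon N$ have norm at most $1/(8\beta)$.

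\smallskip
\emph{Covariance.} Let $z$ be strong. A configuration that disagrees with $\operatorname{sign}z$ on $\sqrt\epsilon N$ large coordinates loses at least $2N/\sqrt\epsilon$ in field energy. So two replicas from $\mu_{b,z}$ differ on a set $I$ with $|I|\le3\sqrt\epsilon N$, except with probability $2e^{-N}$.

Given $I$, half their difference is a zero-field Ising model with interaction $2bA_{II}$, as in \cite{BER}. If the spectrum of an Ising interaction matrix has width $\omega<1$, the covariance is at most $(1-\omega)^{-1}$ \cite{EKZ}. Here $\omega\le\frac12$. Hence $\nabla^2F(z)=\Cov(\mu_{b,z})\preceq5$ for large $N$.

\smallskip
\emph{Proof of ii).} Suppose that $z+z'$ is strong for all $\|z'\|\le1$, and let $\bar m=\E_\nu\sigma-\nabla F(z)$. The entropy inequality gives $N^{-1}\KL(\nu\|\mu_{b,z})\ge\la z',\bar m\ra-\frac52\|z'\|^2$. Taking $z'=\bar m/5$ proves the first inequality.

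For the second, let $\mathsf C=bA+3\beta+1$. Observe $O_u=u\,\mathsf C\sigma+\mathsf C^{1/2}W_u$ for $u\in[0,1]$, with $\sigma\sim\nu$. The posterior of $\mu_{b,z}$ is $\mu_u=\mu_{(1-u)b,\,z+O_u}$; let $\nu_u$ be the posterior of $\nu$. By Girsanov's theorem, $k(u)=N^{-1}\E\KL(\nu_u\|\mu_u)$ satisfies
\[
k'(u)=-\tfrac12\,\E\la\bar m_u,\mathsf C\,\bar m_u\ra,
\]
where $\bar m_u$ is the difference of the two posterior means.

W.h.p.\ $\|O_u\|\le C$, so the first inequality gives $k'\ge-Ck-o(1)$. Thus $k(0)\le Ck(1)+o(1)$. The measure $\mu_1$ is a product. By tensorization of entropy, $k(1)\le\E\,\mathcal I(\nu_1\|\mu_1)\le\mathcal I(\nu\|\mu_{b,z})$.

\smallskip
\emph{The critical point.} Let $z$ be strong. A critical point of $U_\infty+\la z,\cdot\ra$ satisfies $m=\tanh(z+z')$ with $\|z'\|\le C$. So, on the segment between two critical points, $(1-m_i^2)^{-1}\ge\cosh^2\frac1{2\epsilon}$ outside a set $I$ with $|I|\le4\epsilon N$. We have
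\[
\nabla^2U_\infty=bA-\operatorname{diag}(1-m_i^2)^{-1}-b^2(1-\|m\|^2)+2b^2\la m,\cdot\ra m .
\]
The first and last terms have bounded norm, and their sum has norm at most $\frac14$ on $I$. Hence $\nabla^2U_\infty\preceq-\frac12$ on the segment.

The critical point $m(z)$ is therefore unique, and it is the maximizer. Call the maximum $g(z)$. Since $b^2\av(1-m_i^2)^2\le\frac12$, Lemma \ref{lem:trace} gives $\tr\nabla^2g=1-\|m\|^2+o(1)$. Also $\tr\nabla^2F=1-\|\nabla F\|^2$. So along $\d Y=u\,\d t+\d W$, with $\|u\|\le1$ and as long as $Y$ is strong,
\begin{equation}\label{eq:drift}
F-g\ \text{ has drift }\ \tfrac12\big(\|u-m\|^2-\|u-\nabla F\|^2\big)+o(1).
\end{equation}

\smallskip
\emph{Proof of i).} Start at time $t=T$ from a point $z$ with $\min_\sigma\|z-T\sigma\|\le4\sqrt T$, and put $\mathsf r_t=\min_\sigma\|Y_t-t\sigma\|$. We claim that for both $u=\nabla F$ and $u=m$, w.h.p.\ on bounded time intervals,
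\begin{equation}\label{eq:rt}
\mathsf r_t^2\le Ct^{5/4}.
\end{equation}
For large $T$ this keeps $Y_t$ strong.

For $u=\nabla F$, the process has the law of $z+(t-T)\sigma+W_{t-T}$ with $\sigma\sim\mu_{b,z}$. A comparison of energies shows that w.h.p.\ $\|\sigma-\operatorname{sign}z\|\le C/\sqrt T$. Hence $\mathsf r_t^2\le Ct$.

For $u=m$, consider $\mathsf E_t=\|Y_t\|^2-2t\,g(Y_t)+t^2$. Since $U_\infty$ is bounded, $g=\av|Y|+O(1)=\la Y,m\ra+O(1)$. Thus $\mathsf E_t=\mathsf r_t^2+O(t)$. By It\^o's formula, $\mathsf E$ has drift $t(1-\|m\|^2)+O(1)$, and its martingale part vanishes as $N\to\infty$. The fraction of coordinates with $|Y_i|\le t/10$ is at most $(10/9)^2\,\mathsf r_t^2/t^2$. So
\[
1-\|m\|^2\le\tfrac54\,\mathsf r_t^2/t^2+C/t^2 .
\]
The drift of $\mathsf E$ is therefore at most $\frac5{4t}\mathsf E+C$. As $\mathsf E_T\le CT$, this gives \eqref{eq:rt}.

Suppose now that $t$ is large and $\mathsf r_t/t$ is small. Then both $m(Y_t)$ and a typical sample of $\mu_{b,Y_t}$ are close to $\operatorname{sign}Y_t$. So both $F(Y_t)$ and $g(Y_t)$ are close to $bH(\operatorname{sign}Y_t)+\av|Y_t|-\log2$.

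Apply \eqref{eq:drift} with each of the two drifts, and let $N\to\infty$ and then $t\to\infty$. The choice $u=\nabla F$ gives $F(z)\le g(z)+o(1)$, and $u=m$ gives the reverse inequality. Finally, let $z$ be as in the lemma and $\|z'\|\le1$. Convexity of $F$ and $\nabla^2g\preceq2$ give $\la\nabla F(z)-m(z),z'\ra\le\|z'\|^2+o(1)$. Hence $\|\nabla F(z)-m(z)\|=o(1)$.\qed

\subsection{Concentration: proof of Lemma \ref{lem:conc}}\label{app:conc}

Let $\partial_if$ be half the difference between the values of $f$ at $\sigma_i=1$ and at $\sigma_i=-1$. Let $\theta_i$ be the hyperbolic tangent of the local field at site $i$. The spin part of the generator $\mathcal L$ is $\sum_i(\theta_i-\sigma_i)\partial_i$, and
\[
\Gamma(f):=\mathcal Lf^2-2f\mathcal Lf=2\sum_i(1-\sigma_i\theta_i)(\partial_if)^2+2\sum_{a,i}\eps_a(\partial_{y_i^a}f)^2 .
\]
Let $|\partial f|^2$ be the sum of the squares of all the $\partial_if$ and $\partial_{y_i^a}f$. If $\partial_tf=\mathcal Lf$, then
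\begin{align*}
(\partial_t-\mathcal L)\,\partial_lf={}&-\partial_lf+\sum_i(\partial_l\theta_i)(\partial_if-2\sigma_l\partial_i\partial_lf)\\
&+\sum_a\eps_ax_a\gamma_a(\partial_{y_l^a}f-2\sigma_l\partial_{y_l^a}\partial_lf),\\
(\partial_t-\mathcal L)\,\partial_{y_l^a}f={}&-\eps_a\partial_{y_l^a}f+\gamma_a(1-\theta_l^2)\,\partial_lf .
\end{align*}
For $i\ne l$ we have $\partial_l\theta_i=bA_{il}(1-\theta_i^2)(1+O(|A_{il}|))$. So the matrix $(\partial_l\theta_i)$ has bounded norm, and $\sum_i(\partial_l\theta_i)^2/(1-\sigma_i\theta_i)\le C$.

By the Cauchy--Schwarz inequality, the second order terms are absorbed by $\sum_l\Gamma(\partial_lf)$. Hence $(\partial_t-\mathcal L)|\partial f|^2\le C|\partial f|^2$. By the maximum principle, the semigroup multiplies $\sup|\partial f|^2$ by at most $e^{Ct}$.

The initial law is a product of single-site laws, each a mixture indexed by $\sigma_i$. Its field marginal is a Lipschitz perturbation of a Gaussian measure on $\R^K$, and the conditional law of $\sigma_i$ is Lipschitz in the fields. So it satisfies a Poincar\'e inequality for $|\partial f|^2$, and this tensorizes.

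Since $\Gamma(f)\le C|\partial f|^2$, the usual decomposition of the variance along the semigroup gives $\Var f\le C(t)\sup|\partial f|^2$ at any fixed time. Apply this to the distance from the given set, with the normalized Hamming distance on the spins. For this function $|\partial f|^2\le C/N$, and Chebyshev's inequality concludes the proof.\qed

\begin{thebibliography}{99}\small
\bibitem{AMM} D. Alberici, N. Macris, E. Mingione, On the convergence to the non-equilibrium steady state of a Langevin dynamics with widely separated time scales and different temperatures, \emph{Ann. Henri Poincar\'e} 25 (2024).
\bibitem{AC1} A. Auffinger, W.-K. Chen, On properties of Parisi measures, \emph{Probab. Theory Relat. Fields} 161 (2015).
\bibitem{AC2} A. Auffinger, W.-K. Chen, The Parisi formula has a unique minimizer, \emph{Comm. Math. Phys.} 335 (2015).
\bibitem{BER} A. S. Bandeira, A. El Alaoui, A. R\"odder, Mixing of Glauber dynamics on high overlap Gibbs measures, arXiv:2607.06813.
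\bibitem{Bol} E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model, \emph{Comm. Math. Phys.} 325 (2014).
\bibitem{Cel} M. Celentano, Sudakov--Fernique post-AMP, and a new proof of the local convexity of the TAP free energy, \emph{Ann. Probab.} 52 (2024).
\bibitem{CPS} W.-K. Chen, D. Panchenko, E. Subag, The generalized TAP free energy, arXiv:1812.05066.
\bibitem{CE} Y. Chen, R. Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, FOCS 2022.
\bibitem{CCKM} P. Contucci, F. Corberi, J. Kurchan, E. Mingione, Stationarization and multithermalization in spin glasses, arXiv:2012.03922.
\bibitem{CKM} P. Contucci, J. Kurchan, E. Mingione, Equilibrium and dynamics of a multi-bath Sherrington--Kirkpatrick model, arXiv:1903.01892.
\bibitem{CK} L. F. Cugliandolo, J. Kurchan, On the out-of-equilibrium relaxation of the Sherrington--Kirkpatrick model, \emph{J. Phys. A} 27 (1994).
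\bibitem{DHMR} H. Du, B. Huang, S. Mohanty, A. Rajaraman, Sampling from the Sherrington--Kirkpatrick model up to criticality, arXiv:2610.17717.
\bibitem{EMS} A. El Alaoui, A. Montanari, M. Sellke, Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization, FOCS 2022.
\bibitem{EKZ} R. Eldan, F. Koehler, O. Zeitouni, A spectral condition for spectral gap: fast mixing in high-temperature Ising models, \emph{Probab. Theory Relat. Fields} 182 (2022).
\bibitem{FMPP} S. Franz, M. M\'ezard, G. Parisi, L. Peliti, Measuring equilibrium properties in aging systems, \emph{Phys. Rev. Lett.} 81 (1998).
\bibitem{Gue} F. Guerra, Broken replica symmetry bounds in the mean field spin glass model, \emph{Comm. Math. Phys.} 233 (2003).
\bibitem{HLY} Z. Hou, J. Liu, Y. Yu, Simulated annealing and weak Poincar\'e inequalities with inverse-polynomial accuracy for the Sherrington--Kirkpatrick model, arXiv:2610.09882.
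\bibitem{HMRW} B. Huang, S. Mohanty, A. Rajaraman, D. X. Wu, Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses, arXiv:2411.09075.
\bibitem{JSS} D. Jekel, J. S. Sandhu, J. Shi, Potential Hessian ascent: the Sherrington--Kirkpatrick model, arXiv:2408.02360.
\bibitem{LL} J.-M. Lasry, P.-L. Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986).
\bibitem{Leh} J. Lehec, Representation formula for the entropy and functional inequalities, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).
\bibitem{Lop} P. Lopatto, Full replica symmetry breaking in the Sherrington--Kirkpatrick model, arXiv:2607.11756.
\bibitem{Mon} A. Montanari, Optimization of the Sherrington--Kirkpatrick Hamiltonian, FOCS 2019.
\bibitem{OA1} OpenAI, A spectral gap throughout the high-temperature Sherrington--Kirkpatrick phase, preprint, github.com/openai/math (2026).
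\bibitem{OA2} OpenAI, A typical-start upper bound for low-temperature SK Glauber dynamics, preprint, github.com/openai/math (2026).
\bibitem{Pan} D. Panchenko, On differentiability of the Parisi formula, \emph{Electron. Commun. Probab.} 13 (2008).
\bibitem{Sel1} M. Sellke, The threshold energy of low temperature Langevin dynamics for pure spherical spin glasses, arXiv:2305.07956.
\bibitem{Sel2} M. Sellke, Exponentially slow mixing of the low temperature SK model, preprint (2025).
\bibitem{Som} H. Sompolinsky, Time-dependent order parameters in spin-glasses, \emph{Phys. Rev. Lett.} 47 (1981).
\bibitem{Tal} M. Talagrand, The Parisi formula, \emph{Ann. of Math.} 163 (2006).
\bibitem{Voi} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} 104 (1991).
\end{thebibliography}

\end{document}
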